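\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Bi-Hamiltonian Calogero-Moser systems]{Recursion operators and Sklyanin's formula for the hyperbolic, trigonometric and elliptic Calogero-Moser systems}
\author{Claude}
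\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Calogero-Moser systems are bi-Hamiltonian. In the hyperbolic and trigonometric cases we extend Sklyanin's formula for canonical spectral coordinates, and show that it gives magnetic Darboux-Nijenhuis coordinates for a second Poisson bracket which is analytic on the whole phase space. In the elliptic case, with at least three particles, we prove that nothing of the kind exists, not even near a single Liouville torus: the eigenvalues of any recursion operator depend only on the total momentum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Calogero-Moser systems (CM-systems for short) describe $n$ particles on a line or on a circle, with Hamiltonian
\begin{equation}\label{eq:H}
H(x,p)=\frac12\sum_{j=1}^n p_j^2+g^2\sum_{j<k}\mathcal V(x_j-x_k),\qquad g>0 .
\end{equation}
The system is called rational if $\mathcal V(x)=x^{-2}$, hyperbolic or trigonometric if $\mathcal V(x)=\kappa^2/\big(4\sinh^2(\kappa x/2)\big)$ with $\kappa$ real or imaginary, and elliptic if $\mathcal V=\wp$. In each case there is a Lax representation, and the system is Liouville integrable.

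For the rational system a second Poisson bracket, compatible with the canonical one, was found by Magri and Marsico \cite{MM96} and explained by reduction in \cite{BFMOP10}. Falqui and Mencattini \cite{FM17} used it to prove a formula proposed by Sklyanin for the variables conjugate to the eigenvalues of the Lax matrix. Their main result is that these variables are \emph{magnetic Darboux-Nijenhuis coordinates} for the two brackets. G\"orbe \cite{Go16} gave a shorter proof of the formula, settled a conjecture made in \cite{FM17}, and proposed the hyperbolic system as a next case. With Gyenge \cite{GG18} he extended the formula to the rational systems of the cyclic quiver.

Less is known about the other potentials. The existence of a bi-Hamiltonian description of the trigonometric and elliptic systems is recorded as an open problem in \cite{FM17}. A second trigonometric bracket was proposed in \cite{AAJ10}, where its relation with the dynamics was left as a conjecture, and Feh\'er constructed bi-Hamiltonian structures for \emph{spin} Sutherland models, see for example \cite{Fe21}. The action-angle maps of Ruijsenaars \cite{Ru88,Ru95} yield a second bracket wherever the angles are defined, but in the trigonometric case this leaves out all the singular tori. In the opposite direction, Brouzet \cite{Br93} and Fernandes \cite{Fe94} found an obstruction to the existence of a recursion operator with the maximal number of eigenvalues near a Liouville torus. A generic smooth integrable system is obstructed \cite{BB21}, but this gives no information on a specific one.

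The aim of this paper is to settle the problem for all the potentials in \eqref{eq:H}. The theorem of Falqui and Mencattini extends to the hyperbolic and trigonometric systems, with a globally defined second bracket (Theorem \ref{thm:A}). It has no elliptic counterpart. For every $n\ge3$, every coupling and every real lattice, if a Poisson bracket is compatible with the canonical one and is preserved by the flow near some Liouville torus, then the eigenvalues of its recursion operator are functions of the total momentum (Theorem \ref{thm:B}). No assumption is made on the rank of the bracket or on the spectrum of the operator. For meromorphic brackets we prove the analogous statement for every complex lattice and every reduced irreducible root system of rank at least two (Theorem \ref{thm:C}).

\medskip
\emph{Outline of the paper:} Section \ref{S2} fixes the terminology and puts the Brouzet-Fernandes obstruction in a form which covers arbitrary spectra and survives analytic continuation. Section \ref{S3}, which uses only the definitions of Section \ref{S2}, treats the hyperbolic and trigonometric systems. In Section \ref{S4} we continue the action variables of the elliptic system from an arbitrary region of the phase space to large momenta, where the obstruction can be computed. We end with some complements and with the other root systems.

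\section{$\omega N$-manifolds near a Liouville torus}\label{S2}

Let $(M,\omega)$ be a symplectic manifold and $P_0=\omega^{-1}$. A bivector $P_1=NP_0$ is a Poisson tensor compatible with $P_0$ exactly when the $2$-form $\omega_1=\omega(N\cdot,\cdot)$ is closed and the Nijenhuis torsion of $N$ vanishes \cite{MM84}. One then calls $(M,\omega,N)$ an $\omega N$-manifold.

\begin{defi}
Such an $N$ is a \emph{recursion operator} for a Hamiltonian $H$ if $P_1$, or equivalently $\omega_1$, is invariant under $X_H=P_0\,dH$.
\end{defi}

This is so whenever $X_H$ is also Hamiltonian for $P_1$, even locally. Canonical coordinates $(\la_j,\mu_j)$ are \emph{Darboux-Nijenhuis (DN-) coordinates} if $N^*d\la_j=\ell_j\,d\la_j$ and $N^*d\mu_j=\ell_j\,d\mu_j$ for some functions $\ell_j$. As in \cite{FM17}, the canonical coordinates $(\la_j,\mu_j+\partial S/\partial\la_j)$, with $S=S(\la_1,\dots,\la_n)$, are then called \emph{magnetic} DN-coordinates, or MDN-coordinates. We allow $S$ to be complex, as is already necessary for the repulsive rational system.

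In the rest of this section $(I,\theta)$ are action-angle variables, $\omega=\sum_{j=1}^n dI_j\wedge d\theta_j$, and $H=H(I)$ is analytic with invertible Hessian $H''$. The arguments apply both to smooth tensors near a real torus and to holomorphic tensors, with $I$ in an open subset of $\CC^n$ and $\theta$ in a strip around a torus. The first lemma is essentially known, see \cite{Br93,Fe94,Bo96}.

\begin{lem}\label{lem:K}
If $N$ is a recursion operator for $H$, then $N^*dI=K\,dI$ for an $n\times n$ matrix $K=K(I)$. Moreover $H''K$ is symmetric, $\det(\la-N)=\det(\la-K)^2$, and the vector-valued forms $K^m\,dI$, $m\ge0$, are closed.
\end{lem}

\begin{proof}
Put $\nu=H'(I)$ and $X=\sum\nu_j\,\partial/\partial\theta_j$. For $0\ne m\in\ZZ^n$ the function $m\cdot\nu$ is nonzero on a dense set. By Fourier expansion, if $Xf$ is independent of $\theta$, then $f$ is independent of $\theta$ and $Xf=0$. Write
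\[
\omega_1=\tfrac12\sum\alpha_{jk}\,d\theta_j\wedge d\theta_k+\sum K_{jk}\,dI_k\wedge d\theta_j+\tfrac12\sum\beta_{jk}\,dI_j\wedge dI_k .
\]
The invariance of $\omega_1$ reads $X\alpha=0$, $XK=\alpha H''$, $X\beta=H''K-K^TH''$. We deduce in turn that $\alpha=\alpha(I)$, that $\alpha=0$ and $K=K(I)$, and that $H''K$ is symmetric. Thus $N$ is block triangular with diagonal blocks $K$ and $K^T$, and $N^*dI=K\,dI$. This form is closed because $d\omega_1=0$. Since the torsion vanishes, the Lenard recursion shows that all the forms $(N^*)^m dI=K^m dI$ are closed.
\end{proof}

\subsection{Special points of a Hamiltonian}

Let $h$ be holomorphic near a point $v$ of a complex vector space $V$, with $h''(v)$ invertible. Put $\hat h(u)=h(v+u)-h(v)-h'(v)u$ and let $\iota\colon (V^*,0)\to (V,0)$ be the local inverse of $\hat h'$. Denote by $(\xi,\eta)$ the bilinear form $h''(v)^{-1}$ on $V^*$, by $\perp$ the corresponding orthogonality, and set
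\[
\Phi_h(\xi,\eta)=\hat h\big(\iota(\xi)+\iota(\eta)\big)-\hat h\big(\iota(\xi)\big)-\hat h\big(\iota(\eta)\big)-(\xi,\eta).
\]

\begin{defi}
We say that $h$ is \emph{split} at $v$ if there are nonzero subspaces $W_1,W_2\subset V^*$ with $W_2^\perp\subset W_1$ such that $\Phi_h$ vanishes on $W_1\times W_2$ near the origin. It is \emph{ruled} at $v$ if there is $Z\neq0$ with $h^{(m)}(v)(Z,\dots,Z)=0$ for all $m\ge3$. In either case $v$ is a \emph{special} point of $h$.
\end{defi}

These notions are invariant under affine changes of variables and under rescalings of $h$.

\begin{lem}\label{lem:an}
Where $h''$ is invertible, the special points of $h$ form a closed complex analytic set.
\end{lem}

\begin{proof}
Fix the dimensions of $W_1$ and $W_2$. The inclusion $W_2^\perp\subset W_1$ and the vanishing of the Taylor coefficients of $\Phi_h|_{W_1\times W_2}$ are holomorphic equations in $(v,W_1,W_2)$. The same holds for the equations in $(v,[Z])$. Grassmannians are compact, so Remmert's proper mapping theorem applies.
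\end{proof}

\begin{prop}\label{prop:obs}
Let $N$ be a recursion operator for $H$. The following holds near every point of a dense open set, with $\rho$ a constant.
\begin{enumerate}
\item If $n\ge2$ and $H$ has no special points, then $\det(\la-N)=(\la-\rho)^{2n}$.
\item If $n\ge3$ and $H=\frac12I_0^2+h(I')$ in suitable affine coordinates $(I_0,I')$, where $h$ has no special points, then $\det(\la-N)=(\la-\rho)^{2n-2}(\la-f(I_0))^2$ for some function $f$.
\end{enumerate}
\end{prop}

\begin{proof}
We work on the dense open set where the Jordan type of $K$ is locally constant. For each eigenvalue $\rho$, possibly complex, let $\Pi$ be the spectral projector and $E=(K-\rho)\Pi$, with the convention $E^0=\Pi$. By Lemma \ref{lem:K} the form
\[
(s-K)^{-1}dI=\sum_\rho\sum_{m\ge0}(s-\rho)^{-m-1}E^m\,dI
\]
is closed for large $s$. Comparing the poles in $s$ of its differential, we get
\begin{equation}\label{eq:E}
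d(\Pi\,dI)=0,\qquad d(E^m dI)=-m\,d\rho\wedge E^{m-1}dI\quad(m\ge1).
\end{equation}

\emph{The projectors.} Fix a point, take it as the origin, and replace $H$ by $\hat H$. Let $\widetilde W_1$ and $\widetilde W_2$ be the annihilators of the kernel and of the image of $\Pi(0)$. They are orthogonal complements, since $\Pi$ is self-adjoint for $H''$. We claim that
\begin{equation}\label{eq:split}
\Phi_H=0\quad\text{on }\widetilde W_1\times\widetilde W_2 .
\end{equation}
As $H$ is analytic, it is enough to argue with formal Taylor series over $\CC$. Write $\Pi\,dI=dA$ with $A(0)=0$, and put $B=I-A$. The maps $A$ and $B$ have constant rank, so their images are formal submanifolds $S_1$ and $S_2$, tangent to the image and to the kernel of $\Pi(0)$. The map $(A,B)$ is an isomorphism onto $S_1\times S_2$, whose inverse is the sum. The form $H'\cdot dA$ is closed because $H''\Pi$ is symmetric. Its primitive is a function of $A$ alone, and likewise the primitive of $H'\cdot dB$ is a function of $B$. Hence
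\[
H(a+b)=H(a)+H(b),\qquad a\in S_1,\ b\in S_2 .
\]
Differentiating in $b$ at $b=0$ gives $H'(S_1)\subset\widetilde W_1$, so that $S_1=\iota(\widetilde W_1)$ by dimension. In the same way $S_2=\iota(\widetilde W_2)$, and \eqref{eq:split} follows.

\emph{The eigenvalues.} Suppose $d\rho\ne0$, and let $r\ge1$ be minimal with $E^r=0$. By \eqref{eq:E} with $m=r$ we have $E^{r-1}dI=Z\,d\rho$ for a vector field $Z\ne0$. If $r=1$, this says that $\rho$ is a simple eigenvalue of $K$. Let $r\ge2$. Then $EZ=0$, hence $d\rho(Z)=0$. Also $H''(Z,Z)=0$, because $E^{r-1}$ is self-adjoint and has square zero. By \eqref{eq:E} with $m=r-1$,
\[
dZ\equiv(r-1)E^{r-2}dI\pmod{d\rho}.
\]
So the derivative of $Z$ along itself is $(r-1)E^{r-2}Z$, which is $Z$ or $0$. Differentiating $H''(Z,Z)=0$ repeatedly along $Z$, we find
\begin{equation}\label{eq:ruled}
H^{(m)}(Z,\dots,Z)=0\quad\text{for all }m\ge2 .
\end{equation}

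\emph{Conclusion.} In case (1), $K$ has only one eigenvalue by \eqref{eq:split}, and it is constant by \eqref{eq:ruled}.

In case (2) we have $\Phi_H(\xi,\eta)=\Phi_h(\xi',\eta')$, where a prime denotes the projection along $dI_0$. Let $W_j$ be the projection of $\widetilde W_j$. A covector without $dI_0$-component which is orthogonal to $W_2$ lies in $\widetilde W_2^\perp=\widetilde W_1$, so $W_2^\perp\subset W_1$. Since $h$ is not split, one of the $W_j$ is zero. Therefore either $K$ has one eigenvalue, or it has two and one of the projectors is the orthogonal projector onto the $I_0$-axis. In the second case the corresponding eigenvalue satisfies $d\rho\wedge dI_0=0$ by \eqref{eq:E}. Finally, a multiple eigenvalue is constant. Indeed, a vector satisfying \eqref{eq:ruled} is isotropic, so its $I'$-component is nonzero, and $h$ would be ruled.
\end{proof}

\subsection{Perturbations of the free Hamiltonian}

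Let $\mathcal R$ be a reduced irreducible root system, spanning the complexified Euclidean space $V$, and let $v\in V$ be real and regular. We consider rational functions $G$ on $V$, regular at $v$, with the following property:
\begin{itemize}
\item[$(*)$] for all $\xi,\eta\in V$ and all $\alpha\in\mathcal R$ with $(\alpha\cdot\xi,\alpha\cdot\eta)\ne(0,0)$, the function $(s,t)\mapsto G(v+s\xi+t\eta)$ has a pole along the line $\alpha\cdot(v+s\xi+t\eta)=0$.
\end{itemize}
Several roots may define the same line, and the point of $(*)$ is to exclude cancellations. We shall need two examples.
\begin{itemize}
\item[(a)] $G(u)=\sum_{\alpha>0}b_\alpha(\alpha\cdot u)^{-2}$ with all $b_\alpha\ne0$, and $v$ generic, so that no nonempty partial sum of the numbers $b_\alpha(\alpha\cdot v)^{-2}$ vanishes.
\item[(b)] $G$ is a quadratic form in the functions $(\alpha\cdot u)^{-2}$, with nonnegative coefficients, in which every square occurs.
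\end{itemize}
To check $(*)$, normalize the equation of the line to have constant term $1$. In (a) the coefficient of the double pole is one of the partial sums. In (b) the coefficient of the pole of order four is a nonempty sum of positive numbers.

\begin{lem}\label{lem:pert}
Let $h_\eps(u)=\frac12u\cdot u+c_\eps+\delta_\eps G_\eps(u)$, where $c_\eps$ and $\delta_\eps\ne0$ are constants. Suppose that, as $\eps\to0$, $\delta_\eps\to0$ and the holomorphic functions $G_\eps$ converge uniformly near $v$ to a function $G$ satisfying $(*)$. Then $v$ is not a special point of $h_\eps$ for small $\eps$.
\end{lem}

\begin{proof}
Suppose $h_\eps$ is ruled at $v$ along a sequence $\eps\to0$, and let $[Z]$ be a limit of the corresponding directions. Then $G(v+sZ)$ is a polynomial in $s$, contrary to $(*)$.

Suppose instead that $h_\eps$ is split along a sequence. Identify $V^*$ with $V$, and pass to a subsequence along which the subspaces converge to $W_1,W_2\neq0$. Then $W_2^\perp\subset W_1$ for the Euclidean form. On a fixed ball we have $\iota(\xi)=\xi+O(\delta_\eps)$, so that
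\[
\partial_s^2\partial_t^2\big(\iota(s\xi)\cdot\iota(t\eta)\big)=O(\delta_\eps^2).
\]
Consequently
\[
\delta_\eps^{-1}\,\partial_s^2\partial_t^2\,\Phi_{h_\eps}(s\xi,t\eta)\longrightarrow\partial_s^2\partial_t^2\,G(v+s\xi+t\eta),
\]
uniformly for bounded $\xi,\eta$ and small $s,t$. The limit therefore vanishes for $\xi\in W_1$, $\eta\in W_2$. If $(\alpha\cdot\xi)(\alpha\cdot\eta)\ne0$, then $\partial_s^2\partial_t^2$ raises the order of the pole given by $(*)$, which is impossible. So every root lies in $W_1^\perp$ or in $W_2^\perp$. These two spaces are orthogonal, and $\mathcal R$ is irreducible. Hence one of them is $V$, a contradiction.
\end{proof}

\section{DN-coordinates for the hyperbolic and trigonometric CM-systems}\label{S3}

Put $c=\ii g\kappa$. In the hyperbolic case $c$ is imaginary. In the trigonometric case we choose the sign of $\kappa$ so that $c>0$, and the $x_j$ are taken modulo $2\pi/|\kappa|$. The phase space $M$ consists of the points $(x,p)$ with distinct $x_j$, and $\omega=\sum dp_j\wedge dx_j$. We use the Lax matrix
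\[
L_{jj}=p_j,\qquad L_{jk}=\frac{c}{e^{\kappa(x_j-x_k)}-1}\quad(j\ne k),
\]
for which $H=\frac12\tr L^2$. Let $\be=(1,\dots,1)^T$, $U=\diag(e^{\kappa x_j})$ and $\bu=U\be$. The moment map relation of \cite{KKS78} takes the form
\begin{equation}\label{eq:mom}
ULU^{-1}-L=c\,(\be\be^T-1).
\end{equation}

\begin{lem}
The eigenvalues $\la_1>\dots>\la_n$ of $L$ are real and simple. In the trigonometric case $J_j:=\la_j-\la_{j+1}-c\ge0$.
\end{lem}

\begin{proof}
In the hyperbolic case $U^{1/2}LU^{-1/2}$ is Hermitian. A multiple eigenvalue $\la$ would have an eigenvector $\psi$ with $\be^TU\psi=0$. By \eqref{eq:mom}, $U\psi$ would then be an eigenvector with the nonreal eigenvalue $\la+c$. In the trigonometric case $L$ is Hermitian, and its positive rank one perturbation $L+c\,\be\be^T$ has eigenvalues $\la_j+c$. Interlacing gives $\la_{j+1}+c\le\la_j$.
\end{proof}

In particular the $\la_j$ are analytic on $M$. In the hyperbolic case we set $M^\circ=M$ and $\ell_j=\la_j$. In the trigonometric case we set
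\[
M^\circ=\{J_1\cdots J_{n-1}\ne0\},\qquad \ell_j=\la_j-c\,\Big(\frac{n+1}2-j\Big).
\]
The set $M^\circ$ is dense, because the analytic functions $J_j$ are positive when the momenta are far apart. We write $A^\vee$ for the adjugate of a matrix $A$.

\begin{theorem}\label{thm:A}
Let $\kappa\ne0$ be real or imaginary.
\begin{enumerate}
\item The formula
\begin{equation}\label{eq:skl}
\widetilde\mu_j=\frac1\kappa\log\left.\frac{\bu^T(\la-L)^\vee\,\be}{\be^T(\la-L)^\vee\,\be}\right|_{\la=\la_j}
\end{equation}
defines on $M^\circ$ variables canonically conjugate to the $\la_j$. For a suitable branch of the logarithm, and with $\mu_j=\operatorname{Re}\widetilde\mu_j$,
\begin{equation}\label{eq:shift}
\widetilde\mu_j=\mu_j+\frac1\kappa\sum_{k\ne j}\artanh\frac{c}{\la_j-\la_k}.
\end{equation}
\item The form $\omega_1=\sum_j\ell_j\,d\la_j\wedge d\mu_j$ extends analytically to the whole of $M$, and defines there a recursion operator $N$ for $H$, with eigenvalues $\ell_1,\dots,\ell_n$. The $(\la_j,\mu_j)$ are DN-coordinates and the $(\la_j,\widetilde\mu_j)$ are MDN-coordinates.
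\item On the whole of $M$, $X_H$ is Hamiltonian for the nondegenerate Poisson tensor $e^NP_0$, which is compatible with $P_0$.
\end{enumerate}
\end{theorem}

The proof is divided into three lemmas. Let $\Delta(\la)=\det(\la-L)$, and let $E_j=(\la_j-L)^\vee/\Delta'(\la_j)$ be the spectral projectors of $L$.

\begin{lem}\label{lem:r}
The quotients $y_j=\bu^TE_j\be/\be^TE_j\be$ appearing in \eqref{eq:skl} are finite and nonzero on $M^\circ$, and \eqref{eq:shift} holds.
\end{lem}

\begin{proof}
By \eqref{eq:mom}, $L+c\,\be\be^T$ is conjugate to $L+c$, and $L-c\,U^{-1}\be\bu^T$ is conjugate to $L-c$. Taking characteristic polynomials,
\begin{align*}
c\,\be^T(\la-L)^\vee\be&=\Delta(\la)-\Delta(\la-c),\\
c\,\bu^T(\la-L)^\vee U^{-1}\be&=\Delta(\la+c)-\Delta(\la).
\end{align*}
At $\la=\la_j$ this gives
\begin{equation}\label{eq:r}
\begin{aligned}
r_j&:=\be^TE_j\be=\prod_{k\ne j}\Big(1-\frac c{\la_j-\la_k}\Big),\\
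r_j'&:=\bu^TE_jU^{-1}\be=\prod_{k\ne j}\Big(1+\frac c{\la_j-\la_k}\Big).
\end{aligned}
\end{equation}
Both are nonzero on $M^\circ$. In the trigonometric case $E_j$ is an orthogonal projector of rank one and $U^{-1}\be=\bar\bu$, whence $|y_j|^2=r_j'/r_j$. This is \eqref{eq:shift}. In the hyperbolic case, multiply \eqref{eq:mom} on the right by $UE_j$ and take the trace, to get $r_jy_j=\tr(UE_j)$. This number is positive, as one sees by conjugating with $U^{1/2}$. Hence $\arg y_j=-\arg r_j$, which is again \eqref{eq:shift}.
\end{proof}

\begin{lem}\label{lem:can}
On $M^\circ$ one has $\omega=\sum d\la_j\wedge d\widetilde\mu_j$.
\end{lem}

\begin{proof}
We shall use twice the following identity. If $A=SA_0S^{-1}$ and $D=SD_0S^{-1}$ are matrix functions, with $A$ invertible, then
\begin{equation}\label{eq:gauge}
\tr(DA^{-1}dA)=\tr(D_0A_0^{-1}dA_0)+\tr\big((ADA^{-1}-D)\,dS\,S^{-1}\big).
\end{equation}
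Write $L=\Psi\Lambda\Psi^{-1}$ with $\Lambda=\diag(\la_j)$. As $r_j\ne0$, we can normalize the eigenvectors by $\be^T\Psi=\be^T$. Then $\Psi^{-1}\be=\mathbf r:=(r_j)$ and $\bu^T\Psi=(y_1,\dots,y_n)$. Solving \eqref{eq:mom} for $U$ in this basis, we find
\[
\Psi^{-1}U\Psi=C\diag(y_k),\qquad C_{jk}=\frac{c\,r_j}{\la_k-\la_j+c},
\]
and $C\Lambda C^{-1}-\Lambda=c\,(\mathbf r\be^T-1)$. Apply \eqref{eq:gauge} to $(A,D,S)=(U,L,\Psi)$. Since $\be^Td\Psi=0$,
\[
\kappa\sum p_j\,dx_j=\sum\la_j\,d\log y_j+\tr(\Lambda C^{-1}dC)-c\,d\log\det\Psi .
\]
It remains to see that the middle term is closed. By Lagrange interpolation and \eqref{eq:r}, $C$ is the matrix of the shift $T\colon f(\la)\mapsto f(\la-c)$, acting on polynomials of degree less than $n$, in the basis $\Delta(\la)/(\la-\la_k)$. Thus $C=B^{-1}TB$, where $T$ is constant and the columns of $B$ are the coefficients of these polynomials. They are monic, so $\be^TB^{-1}$ extracts the coefficient of $\la^{n-1}$, and $\be^TB^{-1}dB=0$. Now \eqref{eq:gauge}, applied to $(C,\Lambda,B^{-1})$, gives $\tr(\Lambda C^{-1}dC)=c\,d\log\det B$.
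\end{proof}

\begin{lem}\label{lem:ext}
In the trigonometric case the $1$-form $\sum_j\ell_j^2\,d\mu_j$ extends analytically to $M$.
\end{lem}

\begin{proof}
Near a point of $M$ choose analytic unit eigenvectors $\psi_j$, and put $v_j=\psi_j^\dagger\be$, $w_j=\bu^T\psi_j$. Then $|v_j|^2=r_j$, $|w_j|^2=r_j'$, and $\mu_j$ is a fixed real multiple of $\arg y_j=\arg v_j+\arg w_j$. By \eqref{eq:r}, $v_n$ and $w_1$ never vanish, while for $j<n$ each of $|v_j|^2$ and $|w_{j+1}|^2$ is the product of $J_j$ and a positive analytic function. Relation \eqref{eq:mom} gives
\[
c\,v_jw_{j+1}=-J_j\,\psi_j^\dagger U\psi_{j+1}.
\]
Taking absolute values, we see that $|\psi_j^\dagger U\psi_{j+1}|^2$ agrees on $M^\circ$, and hence everywhere, with a positive analytic function. So $d\arg v_j+d\arg w_{j+1}$ is analytic. Since $\ell_j-\ell_{j+1}=J_j$, we have modulo analytic forms
\[
\sum_j\ell_j^2\,d\arg y_j\equiv\sum_{j<n}(\ell_j+\ell_{j+1})\,J_j\,d\arg v_j .
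\]
Finally, $J_j\,d\arg v_j=J_j|v_j|^{-2}\operatorname{Im}(\bar v_j\,dv_j)$ is analytic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (1) is contained in Lemmas \ref{lem:r} and \ref{lem:can}. The sum in \eqref{eq:shift} is a gradient, because its terms are values of one odd function at $\la_j-\la_k$. Hence $(\la_j,\mu_j)$ are real canonical coordinates on $M^\circ$. In these coordinates $N$ acts on the $j$-th plane as multiplication by $\ell_j=\la_j+\mathrm{const}$, and $H=\frac12\sum\la_j^2$. So $N$ is torsion free, and $\omega_1$ is closed and invariant. By Lemma \ref{lem:ext}, $\omega_1=\frac12d\big(\sum\ell_j^2d\mu_j\big)$ extends to $M$, and these properties extend by continuity. This proves (2). The same argument applies to $e^N$, and $X_H=e^NP_0\,dH_1$ with $H_1=-\sum(\la_j+1)e^{-\ell_j}$.
\end{proof}

\begin{remark}
As $\kappa\to0$, $L$ tends to the rational Lax matrix and \eqref{eq:skl} becomes Sklyanin's expression $\mathbf x^T(\la_j-L)^\vee\be/\be^T(\la_j-L)^\vee\be$. The sum in \eqref{eq:shift} becomes $\ii g\sum_{k\ne j}(\la_j-\la_k)^{-1}$. One recovers in this way the results of \cite{FM17} and \cite{Go16}. The other generator used in \cite{FM17} does not deform so simply: the variables $\kappa^{-1}\log\tr(UE_j)=\widetilde\mu_j+\kappa^{-1}\log r_j$ are not in involution, because $\sum\log r_j\,d\la_j$ is not closed.
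\end{remark}

\begin{remark}
Up to conventions, $(\la_j,\mu_j)$ are the action-angle variables of Ruijsenaars \cite{Ru88,Ru95}, and $\Psi^{-1}U\Psi$ is his dual Lax matrix. The passage from $\la_j$ to $\ell_j$ is what makes the trigonometric structure global, and it cannot be avoided. At $p=0$ with equally spaced particles, $\be$ is an eigenvector of $L$, so by \eqref{eq:r} all the $J_j$ attain their minimum $0$. There $d\la_1=\dots=d\la_n\ne0$, and no continuous tensor on $M$ can satisfy $N^*d\la_j=\la_j\,d\la_j$ for all $j$. The collision of the eigenvalues along the singular tori is analogous to what happens for the Bruhat-Poisson pencil on projective space, see \cite{Fo01}.
\end{remark}

\section{The elliptic CM-system}\label{S4}

Let $\mathcal V=\wp$ be real on the real axis, so that its lattice is rectangular or rhombic. After a rescaling the lattice is $2\pi(\ZZ+\tau\ZZ)$, with $\operatorname{Im}\tau>0$. We denote by $\mathcal E$ the corresponding elliptic curve. The phase space $M$ consists of the points $(x,p)$ with distinct $x_j\in\RR/2\pi\ZZ$, and $H$ is proper on it.

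\begin{theorem}\label{thm:B}
Let $n\ge3$, and let $N$ be a smooth recursion operator for the elliptic CM-system, defined on an open subset $\mathcal U\subset M$ invariant under the flow. Then, near every point of a dense open subset of $\mathcal U$,
\[
\det(\la-N)=(\la-\rho)^{2n-2}\big(\la-f(p_1+\dots+p_n)\big)^2
\]
for a constant $\rho$ and a function $f$ of one variable.
\end{theorem}

To apply Proposition \ref{prop:obs} we need $H$ as a function of the actions, and this can be computed only at large momenta. Most of the work consists in showing that any region of $M$ is connected to that one by analytic continuation.

\subsection{Real spectral curves}

Let $\vartheta$ be the odd theta function, normalized by $\vartheta'(0)=1$, with
\[
\vartheta(z+2\pi)=-\vartheta(z),\qquad \vartheta(z+2\pi\tau)=-e^{-\ii\pi\tau-\ii z}\vartheta(z).
\]
It is real on $\RR$. The function $\zeta=\vartheta'/\vartheta$ has period $2\pi$, and satisfies $\zeta(z+2\pi\tau)=\zeta(z)-\ii$ and $\zeta'=\mathrm{const}-\wp$. Krichever's Lax matrix \cite{Kr80} is
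\[
L_{jj}(z)=p_j,\qquad L_{jk}(z)=\ii g\,\frac{\vartheta(x_j-x_k+z)}{\vartheta(x_j-x_k)\,\vartheta(z)}\quad(j\ne k).
\]
It has period $2\pi$, and residue $\ii g(\be\be^T-1)$ at $z=0$. With $X=\diag(x_j)$,
\begin{gather}
L(z+2\pi\tau)=e^{-\ii X}L(z)e^{\ii X},\qquad L(z)^\dagger=L(-\bar z),\label{eq:Lper}\\
H=\tfrac12\tr L(z)^2+g^2\tbinom n2\wp(z).\label{eq:HL}
\end{gather}
We use the known fact that the spectral invariants of $L(z)$ are in involution \cite{Kr80,KP97}.

The following parametrization of the spectral curves is due to D'Hoker and Phong \cite{DP98}. The function $F(k,z)=\vartheta(z)\det(k-L(z)-\ii g\zeta(z))$ is entire, because the residue of $L+\ii g\zeta$ has rank one. It changes sign under $z\mapsto z+2\pi$, and $F(k+g,z+2\pi\tau)=-e^{-\ii\pi\tau-\ii z}F(k,z)$. Comparing its Fourier coefficients with those of $\vartheta$, one finds
\[
F=F_Q:=\vartheta(z-\ii g\partial_k)\,Q(k)
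\]
for a unique monic polynomial $Q$ of degree $n$. Equivalently,
\begin{equation}\label{eq:R}
\det(\la-L(z))=R_Q(\la,z):=\exp\Big(\sum_{m\ge2}\frac{\zeta^{(m-1)}(z)}{m!}(-\ii g\partial_\la)^m\Big)Q(\la).
\end{equation}
The coefficients of $Q$ are real by \eqref{eq:Lper}. They are independent integrals, since their leading terms in $p$ are, up to sign, the elementary symmetric functions. By \eqref{eq:HL}, $H$ is a polynomial in them, and so is $\tr L=\sum p_j$. Hence the map $Q\colon M\to\RR^n$ is proper, and the Liouville tori over its regular values fill a dense open set.

We use the definitions of $F_Q$ and $R_Q$ for arbitrary polynomials $Q$. Let $O\subset\mathcal E$ be the fixed locus of $z\mapsto-\bar z$, which is the image of $\{\operatorname{Re}z\in\pi\ZZ\}$. Let $\mathcal H$ be the set of real monic $Q$ of degree $n$ such that $F_Q(\cdot,0)$, which has degree $n-1$, and all the $R_Q(\cdot,z)$ with $z\in O\setminus\{0\}$ have only simple real roots. This set is open. Indeed $O$ is compact, and for small imaginary $z\neq 0$ the real polynomial $\ii F_Q(\cdot,z)$ has $n-1$ roots close to those at $z=0$ and one large root. Let $\mathcal H_0\subset\mathcal H$ be the subset where the curve $\{R_Q=0\}\subset\CC\times(\mathcal E\setminus\{0\})$ is nonsingular. It is open too, because the roots stay simple for $z$ near $0$.

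\begin{lem}\label{lem:conn}
The set $Q(M)$ lies in the closure of $\mathcal H_0$. Every connected component of $\mathcal H_0$ contains polynomials whose roots are real and arbitrarily far apart.
\end{lem}

\begin{proof}
We first prove both statements for $\mathcal H$, by a deformation in the spirit of \cite{Nu68}. Recall that if a polynomial $f$ has only real roots, then $e^{-t\partial^2}f$ has simple real roots for $t>0$. The roots are real because $e^{-t\partial^2}$ is a limit of products of operators $1\pm b\,\partial$ with $b$ real. They are simple because a root of multiplicity $m\ge2$ would split, at slightly smaller $t$, like the roots of $e^{\partial^2}\la^m$, which are not all real.

Put $Q_t=e^{-t\partial^2}Q$, so that $R_{Q_t}=e^{-t\partial^2}R_Q$ and $F_{Q_t}=e^{-t\partial^2}F_Q$. If $Q\in Q(M)$, then $R_Q(\cdot,z)$ has real roots for $z\in O\setminus\{0\}$, where $L(z)$ is Hermitian, and $F_Q(\cdot,0)$ has real roots by passage to the limit. Hence $Q_t\in\mathcal H$ for $t>0$, whenever $Q\in Q(M)\cup\mathcal H$. As $t\to\infty$, $t^{-n/2}Q_t(\sqrt t\,\la)$ tends to $e^{-\partial^2}\la^n$, so the roots of $Q_t$ become real and far apart.

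It now suffices to show that $\mathcal H\setminus\mathcal H_0$ has codimension at least two. The real $Q$ with singular curve form a semialgebraic set, since $R_Q$ is a polynomial in $\la,\wp(z),\wp'(z)$. If the claim fails, there is a piece of hypersurface $\Sigma\subset\mathcal H$ and a singular point $o(Q)=(\la,z)$ depending smoothly on $Q\in\Sigma$. Differentiate $R_Q(o(Q))=0$ along $\Sigma$. We find that the functional $f\mapsto R_f(o)$, on polynomials of degree at most $n$, vanishes on the hyperplane spanned by $Q$ and $T_Q\Sigma$. The same is true for the conjugate singular point $\bar o=(\bar\la,-\bar z)$. Both functionals take the value $1$ at $f=1$, so they coincide. For $f=\la,\la^2,\la^3$ the functions $R_f$ are
\[
\la,\qquad\la^2-g^2\zeta',\qquad\la^3-3g^2\zeta'\la+\ii g^3\zeta'',
\]
and they determine $\la$, $\wp(z)$ and $\wp'(z)$. As $n\ge3$, we conclude that $o=\bar o$. Then $z\in O$ and $\la$ is a multiple root of $R_Q(\cdot,z)$, contrary to $Q\in\mathcal H$.
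\end{proof}

For $Q\in\mathcal H_0$, and for nearby complex $Q$, the curve compactifies to a smooth $n$-sheeted cover $\Gamma\to\mathcal E$, unramified over $z=0$. The multivalued function $k=\la+\ii g\zeta(z)$ has a pole on just one sheet over $z=0$.

The curve $\Gamma$ is connected. Otherwise, take a component of degree $d$ without this pole, and sum $k$ over its sheets. The result is an entire function of $z$ with increments $0$ and $dg$ along the two periods, which is impossible. The discriminant of $R_Q$ has a single pole, of order $2n-2$, so $\Gamma$ has genus $n$ by the Riemann-Hurwitz formula.

\subsection{Actions and periods}

It is known that the periods of $\la\,dz$ serve as action variables \cite{GN94,KP97}. We prove the precise statement that we need, by a residue computation modelled on \cite{KP97}. For a variation $\delta$ of $Q$, let $\delta\la$ be the variation of $\la$ at fixed $z$.

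\begin{lem}\label{lem:per}
Let $I=\frac1{2\pi}\oint p\cdot dx$ be an action variable near a Liouville torus lying over a regular value $Q\in\mathcal H_0$. There are a locally constant class $\gamma\in H_1(\Gamma,\ZZ)$ and an integer $m$ such that
\[
\delta I=\frac1{2\pi}\oint_\gamma\delta\la\,dz+m\,\delta(\tr L).
\]
\end{lem}

\begin{proof}
Represent the cycles on the tori by an analytic family of loops, and let a dot denote the derivative with respect to the parameter $t$ of the loop. Then
\[
2\pi\,\delta I=\oint(\dot x\cdot\delta p-\dot p\cdot\delta x)\,dt .
\]
Locally in $(t,z)$ we can write $L(t,z)=S(t,z)L(t_0,z)S(t,z)^{-1}$, with $S$ analytic and invertible. For $z\ne0$ the reason is that the eigenspaces of $L$ are one-dimensional, the curve being nonsingular, so that $L$ is analytically conjugate to its companion matrix. Near $z=0$ consider $z(L+\ii g\zeta)$, whose value at $0$ is $\ii g\,\be\be^T$, and split off its simple nonzero eigenvalue. The remaining block is divisible by $z$. At $z=0$ the eigenvalues of the quotient are the roots of $F_Q(\cdot,0)$, which are simple. So $L$ is analytically diagonalizable there.

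In particular there are local nowhere vanishing holomorphic eigenvectors on $\Gamma$ of the form $\chi=S\chi_0$, with $\chi_0$ independent of $t$. The first component $\chi^1$ is not identically zero, since $\Gamma$ is connected and the eigenvectors span $\CC^n$. Its zeros form a divisor $D(t)$ on $\Gamma$, which traces a cycle $\gamma$ as $t$ runs through the loop. The class of $\gamma$ varies continuously with the loop.

The matrix $\delta L$ is holomorphic at $z=0$, the residue of $L$ being constant. Hence $\varpi=\delta\la\,dz$ is holomorphic over $z=0$. Elsewhere $\varpi=-\delta R_Q\,dz/\partial_\la R_Q$ is holomorphic because the curve is nonsingular.

Let $\psi=\chi/\chi^1$, and define the meromorphic matrix $\Xi(z)$ by requiring $\dot\psi=\Xi\psi$ on all sheets. Then $\dot L=[\Xi,L]$, and by \eqref{eq:Lper}
\begin{align*}
\Xi(z+2\pi\tau)&=e^{-\ii X}\big(\Xi(z)-\ii\dot X+\ii\dot x_1\big)e^{\ii X},\\
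\delta L(z+2\pi\tau)&=e^{-\ii X}\big(\delta L(z)-\ii[\delta X,L(z)]\big)e^{\ii X}.
\end{align*}
So $f=\tr(\Xi\,\delta L)$ has period $2\pi$, and its increment along $2\pi\tau$ is the constant $\ii(\dot p\cdot\delta x-\dot x\cdot\delta p+\dot x_1\,\delta\tr L)$. Integration around a period parallelogram gives
\[
\sum\Res f\,dz=\dot x\cdot\delta p-\dot p\cdot\delta x-\dot x_1\,\delta\tr L .
\]
On the other hand, locally $f=\tr(\dot SS^{-1}\delta L)-\sum_{\rm sheets}(\dot\chi^1/\chi^1)\,\delta\la$, and the first term is holomorphic. Therefore
\[
\sum\Res f\,dz=-\sum\Res\frac{\dot\chi^1}{\chi^1}\,\varpi=\frac d{dt}\sum_{o\in D(t)}\int^o\varpi .
\]
Integrating over the loop we obtain the statement, with $2\pi m=\oint dx_1$.
\end{proof}

\subsection{Large momenta}

Write $Q=\prod(\la-q_j)$ and let $\mathcal A$ be the convex set of those $q\in\CC^n$ for which $\operatorname{Re}(q_j-q_{j+1})$ exceeds a large constant for all $j$. Let $q\in\mathcal A$, and let $z$ lie outside a fixed small disc around $0\in\mathcal E$. By \eqref{eq:R} and Rouch\'e's theorem, $R_Q(\cdot,z)$ has exactly one root $\la_j(z)$ with $|\la_j(z)-q_j|<1$. Denote by $\av{\cdot}$ the mean over the cycle $\pi\tau+[0,2\pi]$, and put
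\[
a_j=\av{\la_j},\qquad b_j=\frac1{2\pi}\int_\pi^{\pi+2\pi\tau}\la_j\,dz .
\]
Then $\tr L=\sum a_j$, and the mean of \eqref{eq:HL} is
\begin{equation}\label{eq:var}
H=\frac12\sum_j a_j^2+\frac12\sum_j\av{(\la_j-a_j)^2}+\mathrm{const}.
\end{equation}
A common translation of the $q_j$ translates the $\la_j$ and leaves the second sum unchanged. Hence, wherever the $a_j$ are coordinates,
\begin{equation}\label{eq:cm}
H=\frac1{2n}\Big(\sum a_j\Big)^2+h(a'),
\end{equation}
where $a'$ is the orthogonal projection of $a$ onto the span $V$ of the root system $A_{n-1}$.

Expansions of $h$ at infinity are familiar in gauge theory, see \cite{MNW98}. The first correction to the free Hamiltonian can vanish for a rhombic lattice, so we compute the next one as well.

\begin{lem}\label{lem:inf}
Let $v\in V$ be real with $v_1>\dots>v_n$. For $\eps q$ in a complex neighborhood of $v$ and $\eps\to0^+$, we have $a_j=q_j+O(\eps)$ and $b_j=\tau q_j+O(\eps)$. For small $\eps$, the Hessian of $h$ is invertible at $v/\eps$, and this point is not special.
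\end{lem}

\begin{proof}
Put $\phi=\zeta'$, so that $\av\phi=0$, and let $\sigma=\av{\phi^2}$. Fix $j$. Let $e_m$ be the elementary symmetric functions of the numbers $(q_j-q_k)^{-1}$, $k\ne j$, and let $s_3=e_1^3-3e_1e_2+3e_3$ be the sum of their cubes. Thus $e_m=O(\eps^m)$ and $Q(q_j+w)=Q'(q_j)\,w(1+e_1w+e_2w^2+\cdots)$. By \eqref{eq:R}, $w=\la_j-q_j$ is $O(\eps)$ and satisfies
\[
w+e_1w^2-g^2\phi\,(e_1+3e_2w)+\ii g^3\phi'e_2+g^4(\phi''+3\phi^2)e_3=O(\eps^4).
\]
Therefore
\[
\la_j=q_j+g^2\phi\,e_1-\ii g^3\phi'e_2-g^4(\phi^2s_3+\phi''e_3)+O(\eps^4).
\]
This proves the first claim. Since $\av{\phi\phi'}=0$ and $\av{\phi\phi''}=-\av{\phi'^2}$, it also gives
\begin{equation}\label{eq:varj}
\av{(\la_j-a_j)^2}=g^4\sigma e_1^2-g^6\big(\av{\phi'^2}(e_2^2-2e_1e_3)+2\av{\phi^3}e_1s_3\big)+O(\eps^5).
\end{equation}

To sum over $j$, put
\[
S_m(q)=\sum_{j<k}(q_j-q_k)^{-m},\qquad S_{22}(q)=\sum_j\sum_{\substack{k<l\\k,l\ne j}}(q_j-q_k)^{-2}(q_j-q_l)^{-2}.
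\]
For $m\ge1$ the sum of the residues of $Q^{(m+1)}/Q$ vanishes, that is, $\sum_je_m=0$. The first two elementary symmetric functions of the squares $(q_j-q_k)^{-2}$ are $e_1^2-2e_2$ and $e_2^2-2e_1e_3+2e_4$. This yields the first two of the identities
\[
\sum_je_1^2=2S_2,\qquad\sum_j(e_2^2-2e_1e_3)=S_{22},\qquad\sum_je_1s_3=2S_4-\tfrac12S_{22}.
\]
In the third one, the terms involving two indices give $2S_4$. A triple of indices, with cyclic differences $d_1+d_2+d_3=0$, contributes
\[
\frac{d_1d_2+d_2d_3+d_3d_1}{(d_1d_2d_3)^2}=-\frac{d_1^2+d_2^2+d_3^2}{2(d_1d_2d_3)^2},
\]
as required.

Let $h_\eps(u)=\eps^2h(u/\eps)$. If $\sigma\ne0$, then \eqref{eq:var} and \eqref{eq:varj} give
\[
h_\eps(u)=\tfrac12u\cdot u+c_\eps+\eps^4g^4\sigma\,\big(S_2(u)+O(\eps)\big),
\]
and Lemma \ref{lem:pert} applies by example (a), all the partial sums being positive.

Suppose $\sigma=0$. The Weierstrass equation reads $\phi'^2=-4\phi^3+c_2\phi^2+c_1\phi+c_0$, where the cubic has distinct roots, and it implies $\phi''=-6\phi^2+c_2\phi+c_1/2$. Taking means we find $c_1=0$, then $\av{\phi'^2}=-\av{\phi\phi''}=6\av{\phi^3}$, and finally $c_0=10\av{\phi^3}$. So $\av{\phi^3}\ne0$, or else $0$ would be a double root of the cubic. In this case
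\[
h_\eps(u)=\tfrac12u\cdot u+c_\eps-\tfrac12\eps^6g^6\av{\phi^3}\,\big(4S_4(u)+5S_{22}(u)+O(\eps)\big),
\]
and Lemma \ref{lem:pert} applies by example (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:conn}, the Liouville tori over regular values in $\mathcal H_0$ are dense in $M$. Let $I_1,\dots,I_n$ be actions near one of them, regarded as functions of $Q$. Join $Q$, by a path in $\mathcal H_0$, to a polynomial with real roots $q\in\mathcal A$. By Lemma \ref{lem:per} the forms $dI_l$ continue holomorphically along the path. They are real for real $Q$ at the start, so they remain real.

At the end of the path, consider the lifts of the two basic cycles of $\mathcal E$ to the $n$ sheets $\la_j$. Their intersection matrix is the standard one and $\Gamma$ has genus $n$, so they are a basis of $H_1(\Gamma,\ZZ)$. Since $\tr L=\sum a_j$, we obtain
\[
dI_l=\sum_j\big(m_{lj}\,da_j+m'_{lj}\,db_j\big),\qquad m_{lj},m'_{lj}\in\ZZ .
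\]
By analyticity the right-hand side is real on all of $\mathcal A\cap\RR^n$. At $q=v/\eps$ it tends to $\sum_j(m_{lj}+\tau m'_{lj})\,dq_j$, by Lemma \ref{lem:inf} and the Cauchy estimates. Hence $m'_{lj}=0$. The matrix $(m_{lj})$ is invertible, because $dI_1\wedge\dots\wedge dI_n$ is not identically zero.

Thus, up to an affine transformation, the $I_l$ are the continuations of the $a_j$ back along the path, and \eqref{eq:cm} holds near the original torus. Take a connected chain of complex neighborhoods of $Q$, covering the path and reaching the point $a=v/\eps$. Remove from it the points where the $a_j$ are not coordinates or where $h''$ is singular. By Lemma \ref{lem:inf} these form a proper analytic subset, so what remains is connected. By Lemmas \ref{lem:an} and \ref{lem:inf}, the special points form a proper analytic subset of what remains. A proper complex analytic set contains no open subset of $\RR^n$. Therefore, on a dense open set of Liouville tori, $H''$ is invertible and $h$ is not special.

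Among these tori the nonresonant ones are dense. If a nonresonant torus meets the invariant open set $\mathcal U$, it lies in $\mathcal U$, because all its orbits are dense. By compactness the nearby tori lie in $\mathcal U$ too. Proposition \ref{prop:obs}(2), with $I_0=\sum p_j/\sqrt n$, now gives the result.
\end{proof}

\subsection{Some complements}

\subsubsection{Sharpness}
Every $\rho$ and every $f$ occur in Theorem \ref{thm:B}. It is enough to take
\[
\omega_1=\rho\,\omega+\tfrac1n\big(f(\textstyle\sum p_j)-\rho\big)\,d(\sum p_j)\wedge d(\sum x_j).
\]
The hypothesis $n\ge3$ is needed: for $n=2$ the system is locally a product of two systems with one degree of freedom, and the relative energy can be taken as a second eigenvalue. The invariance of $\mathcal U$ is needed because a flow box carries no obstruction. The theorem concerns brackets which are compatible with the canonical one and preserved by the flow, as in \cite{MM96,FM17}. It does not exclude the weaker structures used for separation of variables in \cite{FP03}, for which the integrals are only required to be in involution with respect to both brackets.

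\subsubsection{Complex lattices and other root systems}
For meromorphic tensors the region of large momenta is sufficient, and no spectral curve is required. Let $\mathcal E$ be any complex elliptic curve, and let $\mathcal R\subset V$ be a reduced irreducible root system with coweight lattice $P^\vee$. Let $M_\CC$ be the cotangent bundle of the complement of the reflection hypertori in $\mathcal E\otimes P^\vee$, and
\[
H=\tfrac12p\cdot p+\sum_{\alpha>0}g_\alpha^2\,\wp(\alpha\cdot x),
\]
with Weyl invariant couplings $g_\alpha\in\CC\setminus\{0\}$. By \cite[Section 3]{EFMV11}, $H$ belongs to a family of Poisson commuting regular functions on $M_\CC$, polynomial in $p$, whose leading terms are the basic invariants of the Weyl group.

\begin{theorem}\label{thm:C}
If $\mathcal R$ has rank at least two, every meromorphic recursion operator for $H$ on $M_\CC$ has a single eigenvalue, which is constant.
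\end{theorem}

\begin{proof}
The mean of $\wp^2$ along any period is $g_2/12$, where $g_2$ is the Weierstrass invariant. By Legendre's relation, the means of $\wp$ along nonproportional periods are distinct. So $\sigma=\av{\wp^2}-\av\wp^2$ is nonzero for some primitive period, which we rescale to $2\pi$. Choose a torus $T=(\ii x_0+V_\RR)/2\pi P^\vee$ avoiding the reflection hypertori. Choose $v$ as in example (a) for $b_\alpha=g_\alpha^4\,\alpha\cdot\alpha$.

Put $p=u/\eps$. After multiplication by powers of $\eps$ the integrals are holomorphic in $\eps$, and at $\eps=0$ they are functions of $u$ which form coordinates near $v$. So, for small $\eps$, their level sets near $T\times\{v\}$ are graphs of closed $1$-forms. We write these as $u=I+\partial_xS(x,I,\eps)$, where $S$ is holomorphic, periodic in $x$, and zero at $\eps=0$. Then $I$ and $\theta=x+\partial_IS$ are holomorphic action-angle variables for $\eps\omega$, and $h_\eps=\eps^2H$ satisfies
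\[
h_\eps(I)=\tfrac12(I+\partial_xS)^2+\eps^2\sum_{\alpha>0}g_\alpha^2\,\wp(\alpha\cdot x).
\]
The terms of order $\eps$ and $\eps^2$ give
\[
\partial_xS=-\eps^2\sum_{\alpha>0}g_\alpha^2\,\frac{\wp(\alpha\cdot x)-\av\wp}{\alpha\cdot I}\,\alpha+O(\eps^3).
\]
Now take the mean of the previous equation over $T$. Distinct positive roots involve different Fourier modes, so
\[
h_\eps(I)=\tfrac12I\cdot I+c_\eps+\tfrac12\eps^4\sigma\sum_{\alpha>0}\frac{b_\alpha}{(\alpha\cdot I)^2}+O(\eps^5).
\]
Fix a small $\eps$. By Lemmas \ref{lem:an} and \ref{lem:pert}, the special points of $h_\eps$ form a proper analytic subset of a ball around $v$, whose radius does not depend on $\eps$.

The frequency map $h_\eps'$ is close to the identity. The points with real frequencies and $\theta\in T$ form a maximal totally real submanifold, so they do not all lie in the polar set of $N$. The polar set is closed and invariant under the flow, hence it misses a whole nonresonant torus of this submanifold. Near that torus, and away from the special points, Proposition \ref{prop:obs}(1) applies. Thus $\det(\la-N)=(\la-\rho)^{2\dim V}$ on an open set, and therefore on $M_\CC$.
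\end{proof}

\end{document}
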